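\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathrm{T}}
\newcommand{\wb}[1]{{\overline{#1}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Semiclassical and random matrix transport moments]
{Equivalence of semiclassical and random matrix transport moments:\\
a proof by one loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Transport through a chaotic cavity can be computed by averaging over a
  random scattering matrix or by summing over diagrams of correlated
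  classical trajectories. Berkolaiko and Kuipers proved that the two
  methods agree for all moments and to all orders in the inverse channel
  number. We give a short, self-contained proof of their theorem, treating
  systems with and without time-reversal symmetry together.

  Both sides are shown to satisfy one linear equation, which determines its
  solution. For random matrices the equation follows from invariance and
  unitarity. For diagrams it follows from inspecting the first encounter of
  one trajectory. The proof needs no Weingarten calculus, no factorizations
  of permutations and no auxiliary matrix model.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic cavity whose leads carry a total of $N$ channels is described by
an $N\times N$ unitary scattering matrix $S(E)$. The conductance, the shot
noise and the other transport moments are polynomials in the entries of $S$
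and their complex conjugates. Writing $Z=S^{\T}$, all of them are therefore
determined by the energy averages
\begin{equation}
  \label{eq:correlator}
  \left\langle Z_{a_1a_{\wb1}}\cdots Z_{a_sa_{\wb s}}\,
  Z^*_{b_1b_{\wb1}}\cdots Z^*_{b_tb_{\wb t}}\right\rangle_E ,
\end{equation}
where the star denotes complex conjugation and $\ba$, $\bb$ are lists of
channels.

Random matrix theory (RMT) predicts these averages by drawing the matrix
from the Circular Unitary Ensemble (CUE) or, in the presence of
time-reversal symmetry (TRS), from the Circular Orthogonal Ensemble (COE)
\cite{BS88,Bee97}. We denote this prediction by $R(\ba,\bb)$. The
semiclassical approach instead expresses \eqref{eq:correlator} through sets
of classical trajectories which differ only in small regions called
encounters. Building on the work of Richter and Sieber \cite{RS02}, Heusler,
M\"uller, Braun and Haake \cite{HMBH06,MHBH07} assigned a weight to each
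topological type of such a set. Their rules, called the \emph{Essen ansatz}
in \cite{BK13}, turn \eqref{eq:correlator} into a formal power series
$C(\ba,\bb)$ in $1/N$, which we recall in Section~\ref{sec:semiclassics}.
The main theorem of Berkolaiko and Kuipers \cite{BK13} identifies the two
answers.

\begin{theorem}
  \label{thm:main}
  For all lists of channels $\ba$ and $\bb$, with or without TRS,
  \begin{equation}
    \label{eq:main}
    C(\ba,\bb)=R(\ba,\bb)
  \end{equation}
  to all orders in $1/N$. More precisely, both sides vanish if $s\ne t$. If
  $s=t$, the power series $C(\ba,\bb)$ converges for $N\ge t$ without TRS
  and for $N\ge 2t$ with TRS, and \eqref{eq:main} holds for every such
  integer $N$ for which the channels lie in $\{1,\dots,N\}$.
\end{theorem}

We know of two earlier routes to this result. The original one
\cite{BK12,BK13} starts from the expansion of $R$ in class coefficients, or
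Weingarten functions, and sorts the diagrams by a target permutation. An
iterative algorithm cancels most of the diagrams, and the survivors are
identified with primitive factorizations (palindromic ones in the case of
TRS). A cut-and-join analysis then gives a recursion on cycle types, which
is compared with the recursions of Samuel \cite{Sam80} and of Brouwer and
Beenakker \cite{BB96}.

The second route, due to Novaes \cite{Nov13,Nov15,Nov17} and reviewed in
\cite{Nov26}, generates the diagrams by the Wick expansion of a matrix
integral and removes closed orbits by sending the matrix dimension to zero.
In its most direct form it rests on the density of a truncated Haar matrix
and on Selberg's integral. With TRS it also uses the Weingarten formula for
$O(N+1)$ and Matsumoto's identity \cite{Mat12} relating that group to the
COE.

Our proof works directly with the channel indices. We show that $R$ and $C$
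both satisfy the \emph{loop equation} \eqref{eq:loop}, which is solved by a
geometric series. The only facts needed about the ensembles are their
invariance, unitarity and, for the COE, symmetry.

The ingredients have clear precedents. The local operations on diagrams in
Section~\ref{sec:operations}, and the choice of the link on which they act,
are those of Berkolaiko and Kuipers \cite{BK12,BK13}. Shrinking a link to
relate different diagrams goes back to \cite{MHBHA05,MHBH07}. The loop
equation is an index form of the orthogonality relations for Weingarten
functions \cite{Wei78,Sam80,BB96}, whose solution by iteration is studied by
Collins and Matsumoto \cite{CM17}. We derive it by the standard
Schwinger--Dyson argument (see, for example, \cite{CGM09}). Our contribution
is the observation that untying an encounter simply exchanges two channel
indices, so that \emph{one} application of the local operations already
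gives the equation obeyed by the random matrix moments. All the intermediate
objects of the earlier proofs can then be dropped.

Section~\ref{sec:RMT} derives the loop equation for random matrices, and
Section~\ref{sec:semiclassics} states the semiclassical rules. In
Section~\ref{sec:sum} we derive the same equation for diagrams and prove
Theorem~\ref{thm:main}.

\section{RMT prediction}
\label{sec:RMT}

The CUE is the group $U(N)$ with its Haar probability measure, and the COE
is the distribution of $WW^{\T}$ with $W$ taken from the CUE. For $U$ in the
appropriate ensemble we set
\begin{equation*}
  R(\ba,\bb)=\left\langle U_{a_1a_{\wb1}}\cdots U_{a_sa_{\wb s}}\,
  U^*_{b_1b_{\wb1}}\cdots U^*_{b_tb_{\wb t}}\right\rangle .
\end{equation*}
For any fixed unitary $V$, the CUE is invariant under $U\mapsto VU$ and the
COE under $U\mapsto VUV^{\T}$. Taking $V$ to be a scalar shows that $R=0$
unless $s=t$. From now on $s=t$, and we call $t$ the \emph{size}.

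\begin{notation}
  Let $P_t=\{1,\dots,t,\wb1,\dots,\wb t\}$ be the set of positions in a
  list, with the convention $\wb{\wb z}=z$. The symmetry class enters
  through the subset
  \begin{equation*}
    I_t=\begin{cases}
      \{1,\dots,t\} & \text{without TRS},\\
      P_t & \text{with TRS},
    \end{cases}
  \end{equation*}
  which consists of the positions on which $V$ acts. We write $\ba^z$ for
  the list $\ba$ with $a_1$ and $a_z$ exchanged, and $\ba[z\to m]$ for $\ba$
  with $a_z$ replaced by $m$. Deleting the pair $a_z,a_{\wb z}$ and
  renumbering the other pairs gives the list $\ba\setminus z$ of size $t-1$.
  Finally, $\delta(m,n)$ is the Kronecker delta.
\end{notation}

We say that a function $F$ of two lists satisfies the \emph{loop equation}
if $F(\emptyset,\emptyset)=1$ and, for all lists of size $t\ge1$,
\begin{equation}
  \label{eq:loop}
  N F(\ba,\bb)+\sum_{z\in I_t\setminus\{1\}}F(\ba^z,\bb)
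  =\sum_{y\in I_t}\delta(a_1,b_y)\,\delta(a_{\wb1},b_{\wb y})\,
  F(\ba\setminus1,\bb\setminus y).
\end{equation}

\begin{lemma}
  \label{lem:RMT}
  For every $N$, the function $R$ satisfies the loop equation on lists with
  entries in $\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
  Take $V=\exp(\varepsilon X)$ with $X$ anti-Hermitian, so that
  $X^*_{nm}=-X_{mn}$. Differentiating the invariance of $R$ at
  $\varepsilon=0$ gives
  \begin{equation*}
    \sum_{z\in I_t}\sum_{m=1}^N X_{a_zm}\,R(\ba[z\to m],\bb)
    =\sum_{y\in I_t}\sum_{m=1}^N X_{mb_y}\,R(\ba,\bb[y\to m]).
  \end{equation*}
  This identity is complex linear in $X$, so it holds for every complex
  matrix $X$. For the matrix unit with its $1$ in position $(i,k)$ it reads
  \begin{equation*}
    \sum_{z\in I_t}\delta(a_z,i)\,R(\ba[z\to k],\bb)
    =\sum_{y\in I_t}\delta(k,b_y)\,R(\ba,\bb[y\to i]).
  \end{equation*}
  We apply this to the list $\ba[1\to i]$ with $k=a_1$, and sum over $i$.
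  On the left, $z=1$ gives $NR(\ba,\bb)$, while each $z\ne1$ forces $i=a_z$
  and gives $R(\ba^z,\bb)$. On the right, the two factors containing $i$
  sum to
  \begin{equation*}
    \sum_{i=1}^N U_{ia_{\wb1}}U^*_{ib_{\wb y}}=\delta(a_{\wb1},b_{\wb y}),
  \end{equation*}
  where for barred $y$, which occurs only in the COE, we have used
  $U=U^{\T}$. The other factors give $R(\ba\setminus1,\bb\setminus y)$.
\end{proof}

\begin{example}
  In the CUE, let $x=\langle U_{12}U_{34}U^*_{12}U^*_{34}\rangle$ and
  $x'=\langle U_{32}U_{14}U^*_{12}U^*_{34}\rangle$. The loop equation gives
  $Nx+x'=1/N$ and $Nx'+x=0$, hence $x=1/(N^2-1)$. In the COE the equations
  become $(N+1)x+2x'=1/(N+1)$ and $(N+2)x'+x=0$, hence
  $x=(N+2)/\bigl(N(N+1)(N+3)\bigr)$.
\end{example}

\section{Semiclassical approximation}
\label{sec:semiclassics}

Semiclassically, each factor $Z_{a_ja_{\wb j}}$ in \eqref{eq:correlator} is
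a sum over trajectories $\gamma_j$ from channel $a_j$ to channel
$a_{\wb j}$, and each factor $Z^*_{b_kb_{\wb k}}$ is a sum over trajectories
$\gamma'_k$ from $b_k$ to $b_{\wb k}$. One keeps the configurations made of
\emph{links}, each followed by one $\gamma$ and one $\gamma'$, and
\emph{encounters}, where the two families connect the links differently.
Every end of a $\gamma$ is then also an end of a $\gamma'$. There are thus
no configurations, and $C=0$, unless $s=t$.

For $s=t$, the matching of the ends is a bijection $\varpi$ of $P_t$.
Without TRS it must preserve the set of unbarred positions. A
\emph{diagram} for $\varpi$ is a ribbon graph, not necessarily connected,
with $2t$ leaves labelled by $P_t$ and with all other vertices of even
degree at least $4$. Its edges are the links and its internal vertices are
the encounters. Each edge has a solid side and a dashed side. The whole
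boundary consists of $t$ solid segments $\gamma_j$, running from leaf $j$ to
leaf $\wb j$, and $t$ dashed segments $\gamma_k'$, running from leaf
$\varpi^{-1}(k)$ to leaf $\varpi^{-1}(\wb k)$. Without TRS the two sides of
each edge must run in the same direction.

\begin{definition}[Essen ansatz]
  \label{def:ansatz}
  Each link has weight $1/N$ and each encounter has weight $-N$. Writing
  $e(D)$ and $v(D)$ for their numbers in a diagram $D$,
  \begin{equation}
    \label{eq:C}
    C(\ba,\bb)=\sum_{\varpi}\ \prod_{z\in P_t}\delta(a_z,b_{\varpi(z)})
    \sum_{D\text{ for }\varpi}(-N)^{v(D)}N^{-e(D)}.
  \end{equation}
\end{definition}

This is the formulation of \cite[Sections 4--6]{BK13}, where the inner sum
is denoted $\Delta(\tau)$ and the target permutation $\tau$ records which
leaves are joined by dashed segments. As in that paper, an encounter inside
a lead has weight $1$ and is not drawn as a vertex. The trajectories meeting
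there share a channel, and their reconnections are counted by the sum over
$\varpi$. The ansatz itself is a physical approximation, and
Theorem~\ref{thm:main} is a statement about the sum \eqref{eq:C} that it
prescribes.

\section{Summation over the diagrams}
\label{sec:sum}

\subsection{Diagrams as coloured graphs}

We use the standard description of a ribbon graph by matchings (compare
\cite[Chapter X]{Tut84}). Make each half-edge a \emph{node}, and call it a
\emph{leaf} or a \emph{port} according to whether it is attached to a leaf
or to an internal vertex. Join the two halves of each edge by a link. Join
consecutive ports of a vertex by a solid or a dashed edge, according to the
colour of the boundary between them. Give leaf $z$ the label
$(z,\varpi(z))$. The pairs $(\varpi,D)$ in \eqref{eq:C} then become the
following objects, counted up to isomorphism.

\begin{definition}
  \label{def:diagram}
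  A \emph{diagram} of size $t$ is a finite graph, with nodes divided into
  leaves and ports and edges divided into links, solid edges and dashed
  edges, such that the following hold.
  \begin{enumerate}
  \item A leaf lies on one link and on no other edge. A port lies on exactly
    one edge of each kind.
  \item \label{it:enc} The alternating cycles formed by the solid and dashed
    edges, called \emph{encounters}, have at least four ports each.
  \item Each leaf has a label $(z,y)$. Every element of $P_t$ occurs once
    as a \emph{solid label} $z$ and once as a \emph{dashed label} $y$.
  \item \label{it:paths} The links and solid edges form no cycle, and each
    of the \emph{solid paths} they form joins a solid label $z$ to $\wb z$.
    The same holds with ``dashed'' in place of ``solid''.
  \item \label{it:signs} Without TRS, the nodes can be given signs so that
    every edge joins opposite signs, positive leaves have both labels
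    unbarred, and negative leaves have both labels barred.
  \end{enumerate}
\end{definition}

In \eqref{it:signs}, the positive end of a link is the one at which both
trajectories enter it. The ribbon graph is recovered by taking a disc for
each encounter and each leaf, and attaching a band for each link in the
unique way that matches the colours. In these terms,
\begin{equation*}
  C(\ba,\bb)=\sum_D w_D(\ba,\bb),\qquad
  w_D(\ba,\bb)=(-N)^{v}N^{-e}\prod_{\text{leaves }(z,y)}\delta(a_z,b_y).
\end{equation*}
Counting nodes gives $2e\ge2t+4v$, so $e-v\ge(e+t)/2$. Each power of $1/N$
therefore receives finitely many diagrams, and $C$ is a well-defined formal
power series. The only diagram of size $0$ is the empty one, of weight $1$.

\subsection{Operations on diagrams}
\label{sec:operations}

Let $t\ge1$. Let $\ell$ be the leaf with solid label $1$, and let $h$ be the
other end of its link. If $h$ is a port, let $p$ and $q$ be its solid and
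dashed neighbours, respectively. If the encounter of $h$ has exactly four
ports, let $r$ be the fourth one and let $r'$ be the other end of the link
at $r$. Every diagram has exactly one of four types (see
Fig.~\ref{fig:ops}):
\begin{itemize}
\item[] \emph{type 1}: $h$ is a leaf;
\item[] \emph{type 2}: the encounter of $h$ has four ports and $r'$ is a
  leaf;
\item[] \emph{type 3}: the encounter of $h$ has four ports and $r'$ is a
  port;
\item[] \emph{type 4}: the encounter of $h$ has at least six ports.
\end{itemize}
Without TRS, $\ell$ is positive. Hence $p,q,r'$ are positive, while $h,r$
and the nodes $p',q'$ introduced below are negative. Each operation below,
and its inverse, respects these signs and so preserves condition
\eqref{it:signs}.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.85, font=\small,
    port/.style={circle,fill,inner sep=1.4pt},
    leaf/.style={circle,draw,fill=white,inner sep=2pt},
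    link/.style={line width=2.2pt,gray}]
    \begin{scope}
      \node[leaf,label=left:{$(1,y)$},label=above:{$\ell$}] (l) at (0,0) {};
      \node[port,label=above:{$h$}] (h) at (1,0) {};
      \node[port,label=right:{$p$}] (p) at (1.8,0.8) {};
      \node[port,label=right:{$q$}] (q) at (1.8,-0.8) {};
      \node[port,label=above:{$r$}] (r) at (2.6,0) {};
      \node[leaf,label=right:{$(z,y')$},label=above:{$r'$}] (s) at (3.6,0) {};
      \draw[link] (l)--(h) (r)--(s) (p)--(1.8,1.4) (q)--(1.8,-1.4);
      \draw (h)--(p) (q)--(r);
      \draw[dashed] (h)--(q) (p)--(r);
      \node at (-2.3,0) {(a)};
      \node at (6.2,0) {$\longleftrightarrow$};
      \node[leaf,label=left:{$p$},label=right:{$(1,y')$}] (P) at (9,0.6) {};
      \node[leaf,label=left:{$q$},label=right:{$(z,y)$}] (Q) at (9,-0.6) {};
      \draw[link] (P)--(9,1.4) (Q)--(9,-1.4);
    \end{scope}
    \begin{scope}[yshift=-3.4cm]
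      \node[leaf,label=above:{$\ell$}] (l) at (0,0) {};
      \node[port,label=above:{$h$}] (h) at (1,0) {};
      \node[port,label=right:{$p$}] (p) at (1.8,0.8) {};
      \node[port,label=right:{$q$}] (q) at (1.8,-0.8) {};
      \node[port,label=above:{$r$}] (r) at (2.6,0) {};
      \node[port,label=above:{$r'$}] (s) at (3.6,0) {};
      \node[port,label=left:{$p'$}] (pp) at (4.4,0.8) {};
      \node[port,label=left:{$q'$}] (qq) at (4.4,-0.8) {};
      \draw[link] (l)--(h) (r)--(s) (p)--(1.8,1.4) (q)--(1.8,-1.4)
        (pp)--(4.4,1.4) (qq)--(4.4,-1.4);
      \draw (h)--(p) (q)--(r) (s)--(qq);
      \draw[dashed] (h)--(q) (p)--(r) (s)--(pp);
      \draw[dotted,thick] (pp) to[bend left=70] (qq);
      \node at (-2.3,0) {(b)};
      \node at (6.2,0) {$\longleftrightarrow$};
      \node[leaf,label=above:{$\ell$}] (L) at (7.3,0) {};
      \node[port,label=above:{$h$}] (H) at (8.3,0) {};
      \node[port,label=left:{$p$}] (P) at (9.1,0.8) {};
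      \node[port,label=left:{$q$}] (Q) at (9.1,-0.8) {};
      \node[port,label=above right:{$p'$}] (PP) at (10.5,0.8) {};
      \node[port,label=below right:{$q'$}] (QQ) at (10.5,-0.8) {};
      \draw[link] (L)--(H) (P)--(9.1,1.4) (Q)--(9.1,-1.4)
        (PP)--(10.5,1.4) (QQ)--(10.5,-1.4);
      \draw (H)--(P) (Q)--(QQ);
      \draw[dashed] (H)--(Q) (P)--(PP);
      \draw[dotted,thick] (PP) to[bend left=70] (QQ);
    \end{scope}
  \end{tikzpicture}
  \caption{(a) Untying a diagram of type 2. (b) Contracting a diagram of
    type 3 to one of type 4. Links are thick and grey, leaves are open
    circles, and a dotted arc stands for the rest of an encounter.}
  \label{fig:ops}
\end{figure}

In a diagram $D$ of type 2, let $\ell$ and $r'$ have labels $(1,y)$ and
$(z,y')$. Then $z\in I_t\setminus\{1\}$, since $r'\ne\ell$ and, without TRS,
$r'$ is positive. To \emph{untie} $D$, delete $\ell,h,r,r'$ with their
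edges, and make $p$ and $q$ leaves with labels $(1,y')$ and $(z,y)$,
respectively.

\begin{lemma}
  \label{lem:untie}
  For each $z\in I_t\setminus\{1\}$, untying is a bijection $D\mapsto D'$
  from the diagrams of type 2 in which $r'$ has solid label $z$ onto all
  diagrams of size $t$. It satisfies
  \begin{equation*}
    w_D(\ba,\bb)=-N^{-1}\,w_{D'}(\ba^z,\bb).
  \end{equation*}
\end{lemma}

\begin{proof}
  The solid paths from the labels $1$ and $z$ begin with $\ell,h,p$ and
  $r',r,q$. The dashed paths from $y$ and $y'$ begin with $\ell,h,q$ and
  $r',r,p$. Untying shortens each by two nodes and moves its label to the
  new end, so $D'$ is a diagram. Conversely, in any diagram let $p$ and $q$
  be the leaves with solid labels $1$ and $z$. Attaching $\ell,h,r,r'$ as in
  Fig.~\ref{fig:ops}(a) lengthens the same paths and gives the unique
  preimage.

  The diagram $D$ has one more encounter and two more links than $D'$,
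  which gives the factor $-N^{-1}$. The leaves $\ell,r'$ contribute
  $\delta(a_1,b_y)\,\delta(a_z,b_{y'})$ to $w_D(\ba,\bb)$, and the leaves
  $p,q$ contribute the same product to $w_{D'}(\ba^z,\bb)$. The other leaves
  are unchanged.
\end{proof}

In a diagram of type 3, let $p'$ be the dashed neighbour of $r'$ and $q'$
its solid neighbour. To \emph{contract} the diagram, delete $r$ and $r'$,
replacing the path $p,r,r',p'$ by a dashed edge $pp'$ and the path
$q,r,r',q'$ by a solid edge $qq'$.

\begin{lemma}
  \label{lem:contract}
  Contraction is a bijection from the diagrams of type 3 onto those of type
  4, and it reverses the sign of the weight.
\end{lemma}

\begin{proof}
  The port $r'$ is not $h$, which is linked to $\ell$. Nor is it $p$ or $q$,
  since the link $rr'$ would then form a cycle with the dashed edge $rp$ or
  the solid edge $rq$, contrary to condition \eqref{it:paths}. So $r'$ lies
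  on another encounter, with $2m\ge4$ ports. Contraction merges the two
  encounters into one with $2m+2\ge6$ ports. It shortens one solid and one
  dashed path without changing their ends, so the result is a diagram of
  type 4.

  Conversely, in a diagram of type 4 let $p'$ be the dashed neighbour of $p$
  and $q'$ the solid neighbour of $q$. Replace the edges $pp'$ and $qq'$ by
  the paths $p,r,r',p'$ and $q,r,r',q'$ through a new link $rr'$, as in
  Fig.~\ref{fig:ops}(b). This lengthens one solid and one dashed path, and
  splits the encounter into the cycle $h,p,r,q$ and a cycle with at least
  four ports. The result has type 3, and the two operations are mutually
  inverse.

  Contraction keeps the leaves and removes one link and one encounter, whose
  combined weight is $-1$.
\end{proof}

\subsection{Cancellations among the diagrams}

\begin{theorem}
  \label{thm:diagrams}
  The formal series $C$ satisfies the loop equation.
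\end{theorem}

\begin{proof}
  A diagram of type 1 consists of a link between leaves $(1,y)$ and
  $(\wb1,\wb y)$, for some $y\in I_t$, together with an arbitrary diagram on
  the remaining labels. Type 2 is summed by Lemma~\ref{lem:untie}, and types
  3 and 4 cancel by Lemma~\ref{lem:contract}. Hence
  \begin{equation*}
    C(\ba,\bb)=\frac1N\sum_{y\in I_t}\delta(a_1,b_y)\,
    \delta(a_{\wb1},b_{\wb y})\,C(\ba\setminus1,\bb\setminus y)
    -\frac1N\sum_{z\in I_t\setminus\{1\}}C(\ba^z,\bb),
  \end{equation*}
  which is \eqref{eq:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We have already seen that both sides vanish for $s\ne t$. For $s=t$ we
  show by induction on $t$ that $C$ converges absolutely for
  $N>d:=|I_t|-1$, and equals $R$ at the integers $N>d$ that are at least as
  large as all the channels. For $t=0$ both sides are $1$.

  Let $t\ge1$ and fix $\ba$ and $\bb$. Regard $C(\cdot,\bb)$ and
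  $R(\cdot,\bb)$ as functions on the finite set of rearrangements of $\ba$.
  On such functions define
  \begin{equation*}
    (Jf)(\boldsymbol c)=\sum_{z\in I_t\setminus\{1\}}f(\boldsymbol c^z).
  \end{equation*}
  The operator $J$ does not depend on $N$, and $\|J\|\le d$ in the supremum
  norm. By Lemma~\ref{lem:RMT} and Theorem~\ref{thm:diagrams},
  \begin{equation*}
    (N+J)R=G_R,\qquad (N+J)C=G_C,
  \end{equation*}
  where $G_R$ and $G_C$ are the right-hand sides of \eqref{eq:loop} and
  involve only size $t-1$. As formal series, therefore,
  \begin{equation*}
    C=\Bigl(\sum_{k\ge0}(-1)^kN^{-k-1}J^k\Bigr)G_C .
  \end{equation*}
  For $N>d$ the first factor converges absolutely to $(N+J)^{-1}$. By the
  induction hypothesis the second converges absolutely too, and equals $G_R$
  at the integers in question. So $C$ converges absolutely, and at those
  integers $C=(N+J)^{-1}G_R=R$.
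\end{proof}

\begin{example}
  Let $t=1$. Without TRS there are no diagrams of type 2, so all diagrams
  with encounters cancel and
  $C=\delta(a_1,b_1)\,\delta(a_{\wb1},b_{\wb1})/N$. With TRS, untying with
  $z=\wb1$ removes one factor $-1/N$ at a time, and
  \begin{equation*}
    C=\bigl(\delta(a_1,b_1)\,\delta(a_{\wb1},b_{\wb1})
    +\delta(a_1,b_{\wb1})\,\delta(a_{\wb1},b_1)\bigr)
    \Bigl(\frac1N-\frac1{N^2}+\frac1{N^3}-\cdots\Bigr).
  \end{equation*}
  This recovers the conductance series of \cite{HMBH06}.
\end{example}

\begin{example}
  If all the channels coincide, the loop equation reads
  $(N+|I_t|-1)\,C_t=|I_t|\,C_{t-1}$, where $C_t$ is the correlator of size
  $t$. Without and with TRS, respectively,
  \begin{equation*}
    C_t=\frac{t!}{N(N+1)\cdots(N+t-1)},\qquad
    C_t=\frac{2^t\,t!}{(N+1)(N+3)\cdots(N+2t-1)} .
  \end{equation*}
  The poles at $N=1-t$ and $N=1-2t$ show that the ranges of convergence in
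  Theorem~\ref{thm:main} cannot be enlarged in general.
\end{example}

\begin{remark}
  If the $2t$ entries of $\bb$ are distinct and $a_z=b_{\varpi(z)}$, only
  one term of the outer sum in \eqref{eq:C} survives. The corresponding
  random matrix moment is the CUE or COE class coefficient of $\varpi$. So
  Theorem~\ref{thm:main} also yields the identities between $\Delta(\tau)$
  and the class coefficients proved in \cite[Sections 5 and 6]{BK13}.
\end{remark}

\section{Conclusions}

The semiclassical and random matrix correlators agree because they satisfy
the same loop equation. Its right-hand side comes from a trajectory without
encounters in one theory and from unitarity in the other. Its exchange terms
come from an encounter that can be untied in one theory and from invariance
in the other. Time-reversal symmetry only changes the set $I_t$ of ends that
may be exchanged. The operator $J$ is a Jucys--Murphy element acting on
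positions (compare \cite{MN10,ZJ10}), so the primitive factorizations of
\cite{BK13} reappear when the geometric series is multiplied out.

Like the original argument, Lemma~\ref{lem:contract} requires a link and an
encounter to have combined weight $-1$. The proof therefore does not apply
as it stands to tunnel barriers or to energy-dependent correlators, for
which the weights are different and matrix models remain the main tool
\cite{Nov26}.

\end{document}
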